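\documentclass{article}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\K}{\mathscr K}
\newcommand{\KL}{\mathscr L}
\newcommand{\KR}{\mathscr R}
\newcommand{\KS}{\mathscr S}
\newcommand{\GS}{\mathcal G}
\newcommand{\del}{\mathsf d}
\newcommand{\ins}{\mathsf s}
\newcommand{\col}{\operatorname{col}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Avg}{\operatorname{Avg}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
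\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Arithmetic Keis and Pro-2 Braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Davis and Schlank attached to each finite kei a coloring invariant of square-free integers, and conjectured its average order by comparison with random braids. We prove a lower bound of the conjectured order for every finite kei. We prove the conjecture itself, with an explicit rational constant, for every kei that contains no dihedral kei of odd prime order, and for all disjoint unions of such a kei with keis of transpositions in $S_3$, $S_4$ and $S_5$. The main tool is an arithmetic form of Alexander's theorem: every square-free integer is the closure of a pro-$2$ braid, and these braids can be chosen so that their action on colors is equidistributed.
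\end{abstract}

\tableofcontents

\section{Introduction}

In arithmetic topology a prime plays the part of a knot, and a square-free integer that of a link. Coloring numbers are among the simplest link invariants. The colors come from a \emph{kei}: a set $\K$ with an operation $(a,b)\mapsto{}^ab$ such that each map $\varphi_a\colon b\mapsto{}^ab$ is an automorphism that fixes $a$ and squares to the identity. The $\varphi_a$ generate a group $\Inn(\K)$, whose set of orbits we call $\pi_0(\K)$. Examples are the dihedral kei $\KR_N=\ZZ/N\ZZ$, with ${}^ab=2a-b$, and the kei $\KS_m$ of transpositions in $S_m$ under conjugation. In a disjoint union $\K\sqcup\K'$, each part acts trivially on the other.

Davis and Schlank \cite{DS} carried coloring numbers over to the integers. For square-free $n$, let $n^*=\pm n$ have odd part congruent to $1$ modulo $4$. Let $\mathfrak F_n$ be the maximal extension of $\QQ(\sqrt{n^*})$ unramified at all finite primes, and let $\mathfrak G_n$ be its Galois group over $\QQ$. A prime $\mathfrak p\mid n$ of $\mathfrak F_n$ has an inertia group $\{1,\mathfrak m_{\mathfrak p}\}$ of order two. These primes form a profinite kei under ${}^{\mathfrak p}\mathfrak q=\mathfrak m_{\mathfrak p}(\mathfrak q)$. A \emph{$\K$-coloring} of $n$ is a continuous morphism from this kei to $\K$. We write $\col_\K(n)$ for the number of colorings, and $\col^\dom_\K(n)$ for the number of surjective ones.

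Let $\NN^*_s$ be the set of square-free positive integers prime to $s$, and let $\gamma_s$ be its density. Let $\Avg_{\K,s}(X)$ be the mean of $\col_\K$ on $\NN^*_s\cap[1,X]$. Put
\[
d(\K)=\max_{\KL\le\K}|\pi_0(\KL)|,
\]
where $\KL$ runs over the sub-keis. The closure of a random braid on $k$ strands has on average about $k^{d(\K)-1}$ colorings, and an integer of size $X$ should behave like a braid on about $\log X$ strands. This leads to the main conjecture of \cite{DS}.

\begin{conjecture}[{\cite[\S4]{DS}}]\label{conj}
Let $\K$ be a nonempty finite kei. For every square-free $s$ the limit
\[
c_s(\K)=\lim_{X\to\infty}\frac{\Avg_{\K,s}(X)}{(\gamma_s\log X)^{d(\K)-1}}
\]
exists and is nonzero. As $s$ grows in the divisibility order, $c_s(\K)$ tends to a positive rational number $c(\K)$.
\end{conjecture}

It is proved in \cite{DS} for trivial keis, for the union of Joyce's three-element kei with a trivial kei, and for $\KR_3$. Our first result applies to all finite keis.

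\begin{theorem}[\S\ref{sec:all}]\label{thm:lower}
Let $\K$ be a nonempty finite kei, and let $d=d(\K)$. Then
\[
\Avg_{\K,s}(X)\gg_{\K,s}(\log X)^{d-1}.
\]
Moreover, $\col_\K(n)\gg_\K d^{\omega(n)}$ for a positive proportion of $n\in\NN^*_s$.
\end{theorem}

Here $\omega(n)$ is the number of prime factors of $n$. Our asymptotic formulas involve the following constants.

\begin{definition}
For a finite kei $\K$, let
\[
G_\K=\langle e_a\ (a\in\K)\mid e_a^2=1,\ e_ae_be_a=e_{{}^ab}\rangle .
\]
This group is finite (Lemma \ref{lem:group}). Put
\[
\kappa(\K)=\frac{\#\{g\in G_\K:g^2=1\}}{2^{|\pi_0(\K)|}},\qquad
\kappa^*(\K)=\sum_{\substack{\KL\le\K\\|\pi_0(\KL)|=d(\K)}}\kappa(\KL).
\]
We call $\K$ \emph{nilpotent} if $\Inn(\K)$ is a $2$-group.
\end{definition}

By Lemma \ref{lem:nil}, a kei is nilpotent exactly when it contains no $\KR_l$ with $l$ an odd prime.

\begin{theorem}[\S\ref{sec:main}]\label{thm:nil}
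Let $\K$ be a nonempty nilpotent kei, and let $d=d(\K)$. For fixed $s$ and $z,\varepsilon>0$,
\[
\sum_{\substack{n\in\NN^*_s\\n\le X}}z^{\omega(n)}\col_\K(n)
=\kappa^*(\K)\sum_{\substack{n\in\NN^*_s\\n\le X}}(zd)^{\omega(n)}
+O\big(X(\log X)^{z(d-1)-1+\varepsilon}\big).
\]
In particular, Conjecture \ref{conj} holds for $\K$, with
\begin{equation}\label{eq:const}
c_s(\K)=\frac{\kappa^*(\K)}{(d-1)!}\prod_{p\nmid s}\frac{1+d/p}{(1+1/p)^d},
\qquad c(\K)=\frac{\kappa^*(\K)}{(d-1)!}.
\end{equation}
\end{theorem}

The weight $z$ also gives every moment of $\col_\K(n)/d^{\omega(n)}$ (Corollary \ref{cor:moments}). The same constants appear for a family of keis whose inner groups need not be solvable.

\begin{theorem}[\S\ref{sec:transp}]\label{thm:union}
Let $\K=\K_0\sqcup\KS_{m_1}\sqcup\dots\sqcup\KS_{m_h}$ be nonempty, with $\K_0$ nilpotent and all $m_i\in\{3,4,5\}$. Then Conjecture \ref{conj} holds for $\K$, with the constants \eqref{eq:const}.
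\end{theorem}

For $\KR_3=\KS_3$, formula \eqref{eq:const} gives $1+1+1+2=5$, the value found in \cite{DS}. We expect \eqref{eq:const} to hold for all finite keis, but we do not prove Conjecture \ref{conj} in general. The upper bound for $\KR_l$ alone would bound the average $l$-torsion in the class groups of the fields $\QQ(\sqrt{n^*})$.

The proofs make the comparison with braids literal. For a finite set $S$ of odd primes, let $\GS_S$ be the Galois group of the maximal pro-$2$ extension of $\QQ$ unramified outside $S\cup\{2,\infty\}$. Let $F_S$ be the free pro-$2$ group on $t_1,t_2,t_3$ and $x_p$ $(p\in S)$, and let $r=t_1^2t_2^3t_3^{-1}t_2t_3$.

\begin{theorem}[Theorem \ref{thm:alexander}]
There is an automorphism $\theta$ of $F_S$ that fixes $r\prod_px_p$ and sends each $x_p$ to a conjugate of a power of itself, such that
\[
\GS_S\simeq\langle t_1,t_2,t_3,x_p\mid r=1,\ \theta(t_2)=1,\ \theta(x_p)=x_p\ (p\in S)\rangle,
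\]
with $x_p$ generating an inertia group at $p$.
\end{theorem}

Such automorphisms act on tuples of colors, and a coloring of $n$ is a tuple that closes up. We show that the endpoint of a given tuple equidistributes as the primes of $n$ vary (Theorem \ref{thm:equi}). Chebotarev's theorem controls how one strand winds around the others. It does not control how a strand links with itself, which involves symbols like the spins of \cite{FIMR}. The key step, Proposition \ref{prop:self}, trades self-linking for linking between distinct strands with conjugate colors.

\subsection{Structure of the Paper}
Section \ref{sec:keis} collects facts about finite keis. Section \ref{sec:braids} is pure group theory, and treats pro-$2$ braids and their action on colors. Section \ref{sec:arith} attaches braids to sets of primes. Section \ref{sec:prelim} contains the estimate for primes that we need. Theorems \ref{thm:nil} and \ref{thm:lower} are proved in Section \ref{sec:nilcol}, and Theorem \ref{thm:union} in Section \ref{sec:transp}.

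\subsection{Relation to Other Works}
Colorings are closely tied to unramified extensions of quadratic fields, whose average number is the subject of Wood's conjectures \cite{Wood}. Sums of Legendre symbols give asymptotics for certain $2$-groups of class two; see Fouvry--Kl\"uners \cite{FK}, Alberts--Klys \cite{AK} and Klys \cite{Klys}. Smith \cite{Smith} found the distribution of the $2$-part of imaginary quadratic class groups, which governs colorings by $\KR_{2^k}$. Koymans and Pagano \cite{KP} study nilpotent extensions ordered by the product of the ramified primes. Bhargava \cite{Bha} counted the fields that correspond to $\KS_m$ for $m\le5$, and we use his theorem. Mixed torsion is treated in \cite{KPS} (upper bounds of the right order for $3\cdot2^k$) and \cite{KLST} (asymptotics for $6$); our asymptotic formulas do not cover those cases. Over function fields with large constant field, much more is known by Landesman--Levy \cite{LL}. General predictions for leading constants are made in \cite{LS}.

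Several of our ideas have earlier sources. The presentation of $\GS_S$ by local relations goes back to Koch \cite{Koch}, and its likeness to a link group is explained in \cite{Mor}. Our braid groups are modeled on Ihara's \cite{Ihara}. The moves in Proposition \ref{prop:rebase} imitate the partial conjugations of Habegger--Lin \cite{HL}. Proposition \ref{prop:orbit} is an analogue of the Conway--Parker theorem, as presented in \cite{EVW}. Taking differences over a grid of primes until only a Frobenius symbol remains is Smith's strategy \cite{Smith}.

\section{Finite Keis and Nilpotent Keis}\label{sec:keis}

\begin{lemma}\label{lem:group}
Let $\K$ be a finite kei. Then $G_\K$ is a finite central extension of $\Inn(\K)$ with abelianization $\FF_2^{\pi_0(\K)}$, and $ge_ag^{-1}=e_{ga}$. If $\K$ is nilpotent, then $G_\K$ is a $2$-group, and it is generated by the $e_a$ with $a$ in any set that meets every orbit.
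\end{lemma}
\begin{proof}
The group acts on $\K$ by $e_a\mapsto\varphi_a$. The relations give the conjugation formula and the abelianization. So the kernel of the action is central, and Schur's theorem shows that the commutator subgroup is finite. If $\K$ is nilpotent, then $G_\K$ is nilpotent and generated by involutions, hence a $2$-group. The last claim is Burnside's basis theorem.
\end{proof}

Sub-keis, products and disjoint unions of nilpotent keis are nilpotent, since their inner groups are subquotients of $2$-groups.

\begin{lemma}\label{lem:nil}
Let $\K,\K'$ be finite keis.
\begin{enumerate}
\item $\K$ is nilpotent if and only if it contains no $\KR_l$ with $l$ an odd prime.
\item $\K$ has a nilpotent sub-kei with $d(\K)$ orbits.
\item $d(\K\times\K')=d(\K)d(\K')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The kei $\KR_l$ is not nilpotent. Conversely, if $\Inn(\K)$ is not a $2$-group, the Baer--Suzuki theorem gives $a,b$ such that a power $u$ of $\varphi_a\varphi_b$ has odd prime order $l$. Then $\varphi_{u^ia}=u^{2i}\varphi_a$ sends $u^ja$ to $u^{2i-j}a$, so the $u^ia$ form a copy of $\KR_l$.

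(2) Let $\KL\le\K$ have $d(\K)$ orbits, and let $P$ be a Sylow $2$-subgroup of $\Inn(\KL)$. The set $\{a\in\KL:\varphi_a\in P\}$ is a nilpotent sub-kei. It meets every orbit of $\KL$ by Sylow's theorem, so it has at least $d(\K)$ orbits.

(3) Products of sub-keis give one inequality. For the other, let $\KL\le\K\times\K'$, and choose representatives for the orbits of its image in $\K$. Every orbit of $\KL$ meets the fiber over a representative, and each such fiber is a sub-kei of $\K'$.
\end{proof}

\section{Pro-2 Braids}\label{sec:braids}

Subgroups of profinite groups are closed, homomorphisms are continuous, and generation is topological. We write $[a,b]=aba^{-1}b^{-1}$. For a pro-$2$ group $F$ we put $F_{(1)}=F$ and $F_{(i+1)}=F_{(i)}^2[F_{(i)},F]$.

\subsection{The Braid Group}
Let $S$ be any finite totally ordered set; we call its elements \emph{strands}. Let $F=F_S$ be the free pro-$2$ group on $t_1,t_2,t_3$ and $x_q$ $(q\in S)$. Put
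\[
r=t_1^2t_2^3t_3^{-1}t_2t_3,\qquad w=r\prod_{q\in S}x_q,\qquad x_{<q}=\prod_{q'<q}x_{q'}.
\]
Let $\chi\colon F\to\ZZ_2^\times$ send $t_1,t_2,t_3$ to $-1,1,-1/3$, and each $x_q$ to $1$. The formula $g*a=ga^{1/\chi(g)}g^{-1}$ defines an action of $F$ on its underlying set. We write
\[
\tau_q(g)=(g*x_q)x_q^{-1}.
\]
For $U\subseteq S$, let $\del_U\colon F_S\to F_{S\setminus U}\subseteq F_S$ be the retraction that kills $x_q$ for $q\in U$. Its kernel is denoted $N_U$.

\begin{definition}
A \emph{pre-braid} is an automorphism $\theta$ of $F$ such that $\chi\theta=\chi$ and $\theta(x_q)=y_q*x_q$ for some elements $y_q$, called \emph{longitudes}. Its \emph{defect} is $\theta(w)w^{-1}$. A \emph{braid} is a pre-braid with trivial defect. Braids form a closed subgroup $\Gamma_S$ of $\Aut(F)$.
\end{definition}

The centralizer of $x_q$ is $\langle x_q\rangle$, so $y_q$ is determined up to right multiplication by a power of $x_q$. We call $y_q$ \emph{normalized} if its exponent sum in $x_q$ is zero.

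Let $\mathfrak a$ be the kernel of $\chi\colon\ZZ_2[[F]]\to\ZZ_2$. It is a free right $\ZZ_2[[F]]$-module on the elements $g-\chi(g)$, where $g$ runs over the generators. Consider
\begin{gather*}
D_1=1+t_1,\qquad D_2=t_1^2(1+t_2+t_2^2+t_2^3t_3^{-1}),\qquad D_3=t_1^2t_2^3t_3^{-1}(t_2-1),\\
D_q=rx_{<q}(1-x_q)\quad(q\in S).
\end{gather*}
The first three are the Fox derivatives of $r$. All lie in $\mathfrak a$. Modulo $2\mathfrak a+\mathfrak a^2$ they are $t_1+1$, $t_3+1/3$, $t_2-1$ and $x_q-1$. By Nakayama's lemma,
\begin{equation}\label{eq:basis}
\text{the elements $D_i$ and $D_q$ are a basis of the right module $\mathfrak a$.}
\end{equation}

Let $A\trianglelefteq F$ satisfy $\chi(A)=1$. Let $A^*$ be generated by the elements $(g*a)a^{-1}$ with $g\in F$ and $a\in A$. Then $\overline A=A/A^*$ is the largest abelian quotient of $A$ on which $F$ acts through $\chi$. We write it additively, and $[a]$ denotes the class of $a$. An \emph{$A$-modification} of a pre-braid $\theta$ is an endomorphism $\theta'$ with
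\[
\theta'(t_i)=a_i\theta(t_i),\qquad\theta'(x_q)=(a_qy_q)*x_q\qquad(a_i,a_q\in A).
\]

\begin{lemma}\label{lem:lift}
Let $\theta'$ run over the $A$-modifications of a pre-braid $\theta$.
\begin{enumerate}
\item In any quotient of $F$ in which $A$ is abelian, $\theta'(w)\theta(w)^{-1}$ runs exactly over the image of $A^*$.
\item If $A\subseteq F_{(2)}N_S$, then every $\theta'$ is a pre-braid, and $\theta'(w)\theta(w)^{-1}$ runs exactly over $A^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Fox calculus the element equals $\sum_i\theta(D_i)a_i+\sum_q\theta(D_q)a_q$. Since $\theta(\mathfrak a)=\mathfrak a$, it runs over $\mathfrak aA=A^*$ by \eqref{eq:basis}.

(2) Each $\theta'$ is surjective modulo $F_{(2)}$, so it is an automorphism. Part (1) for $F/A^*$ shows that all values lie in $A^*$. By compactness it suffices to prove surjectivity in each finite quotient of $F$, which we do by induction on its order. Replace $A$ by its image, and suppose $A^*\ne1$. Let $A'\subseteq A$ be maximal among the abelian normal subgroups of the quotient that lie in $A$. If $A'\ne A$, then $A'$ is not central in $A$; otherwise we could adjoin an element of $A\setminus A'$ that is central modulo $A'$. Since $[A,A']\subseteq A'^*$, we have $A'^*\ne1$ in all cases. By induction we reach a given element of $A^*$ modulo $A'^*$. A further $A'$-modification, supplied by (1), reaches it exactly.
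\end{proof}

\begin{corollary}\label{cor:lift}
Let $A\subseteq F_{(2)}N_S$ be as above, and let $\theta$ be a pre-braid with defect $\delta\in A$. Let $C_q\le F$ be subgroups with $\tau_q(C_q)\subseteq A$. Suppose that $[\delta]$ lies in the $\ZZ_2$-span of the classes $[\tau_q(g)]$ with $g\in C_q$. Then there is a braid $\theta'$ with $\theta'(t_i)\in A\theta(t_i)$ and with longitudes in $Ay_qC_q$.
\end{corollary}
\begin{proof}
Modulo $A^*$, the group $A$ commutes with $\ker\chi$. Hence $g*(ax_q)\equiv a(g*x_q)$ for $a\in A$ and $g\in F$. It follows that $g\mapsto[\tau_q(g)]$ is a homomorphism on $C_q$, and that replacing $y_q$ by $y_qg$ adds $[\tau_q(g)]$ to $[\delta]$. We can therefore make $[\delta]=0$ and apply Lemma \ref{lem:lift}(2).
\end{proof}

\subsection{Deleting and Inserting Strands}\label{sec:strands}
Braids preserve $N_U$, so there is a homomorphism $\del_U\colon\Gamma_S\to\Gamma_{S\setminus U}$. We also write $\theta|_T=\del_{S\setminus T}\theta$. For nonempty $V\subseteq S$ put
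\[
B_V=\bigcap_{j\in V}\ker\del_j\ \trianglelefteq\ \Gamma_S.
\]

Write $w=w'x_jw''$. For $\alpha\in\Gamma_{S\setminus j}$, let $\ins_j\alpha$ act as $\alpha$ on $F_{S\setminus j}$ and fix $w''^{-1}x_jw''$. This is a braid, whose longitude at $j$ is $\alpha(w'')w''^{-1}$. The map $\ins_j$ is a homomorphic section of $\del_j$, and it commutes with the other deletions. We write $\ins$ for the insertion of several strands in increasing order.

Put $\partial_j\theta=(\ins_j\del_j\theta)^{-1}\theta$. This lies in $B_j$, and $\partial_j$ commutes with the other deletions. For $V=\{j_1<\dots<j_m\}$ we obtain a map $\partial_V=\partial_{j_1}\circ\dots\circ\partial_{j_m}$ from $\Gamma_S$ to $B_V$. From the definition,
\begin{equation}\label{eq:comb}
\partial_V(\theta b)=(\partial_V\theta)b\quad(b\in B_V),\qquad
\theta=\lambda_m\cdots\lambda_1\,\partial_V\theta,
\end{equation}
where $\lambda_i\in\Gamma_S$ depends only on $\del_{j_i}\theta$.

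For $p\in S$ let $\ell_p(\theta)=\del_p(y_p)\in F_{S\setminus p}$. This records how strand $p$ winds around the others. Direct substitution gives
\begin{equation}\label{eq:long}
\ell_p(\theta\theta')=(\del_p\theta)(\ell_p(\theta'))\,\ell_p(\theta),\qquad
\ell_p(\partial_jb)=\ell_p(b)\,\del_j(\ell_p(b))^{-1}
\end{equation}
for $b\in B_p$ and $j\ne p$.

\begin{lemma}\label{lem:push}
The anti-homomorphism $\ell_p\colon B_p\to F_{S\setminus p}$ is surjective.
\end{lemma}
\begin{proof}
Given $g\in F_{S\setminus p}$, send $x_p$ to $g*x_p$ and fix the other generators. The defect is conjugate to $\tau_p(g)\in N_p^*$. Apply Lemma \ref{lem:lift}(2) with $A=N_p$.
\end{proof}

Now fix a partition $S=S_0\sqcup I$ into \emph{fixed} and \emph{moving} strands. Let $\Gamma^m$ be the normal subgroup of braids that restrict trivially to $S_0\cup W$ for every $W\subseteq I$ with $|W|<m$.

\begin{lemma}\label{lem:filt}
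For $m\ge1$, the group $\Gamma^m$ is generated by the $B_V$ with $V\subseteq I$ and $|V|\ge m$. For nonempty $V\subseteq I$, the group $\bigcap_{j\in V}N_j$ lies in the $|V|$-th term of the lower central series of $N_I$.
\end{lemma}
\begin{proof}
These $B_V$ lie in $\Gamma^m$. An element $\theta\in\Gamma^m$ agrees modulo $\Gamma^{m+1}$ with the product of the braids $\ins(\theta|_{S_0\cup V})\in B_V$ over $|V|=m$. Since $\Gamma^{|I|+1}=1$, the first claim follows.

The group $N_I$ is generated by the $F_{S_0}$-conjugates of the $x_j$ with $j\in I$, and each $\del_j$ fixes or kills each of these. So $\prod_{j\in V}(1-\del_j)$ vanishes on the lower central quotients of weight less than $|V|$. It also fixes the class of any element of $\bigcap_{j\in V}N_j$. This gives the second claim.
\end{proof}

\subsection{The Action on Colors}
For the rest of Section \ref{sec:braids}, $\K$ is a nonempty nilpotent kei, $G=G_\K$, and $\nu$ is the nilpotency class of $G$. Implied constants depend only on $\K$.

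\begin{definition}
A \emph{state} is a pair $\xi=(\rho,(a_q)_{q\in S})$ with $a_q\in\K$ and $\rho\colon F\to G$ a homomorphism such that $\rho(x_q)=e_{a_q}$. It is \emph{surjective} if $\rho$ is. Pre-braids act on the right by
\[
\xi\theta=\big(\rho\theta,(\rho(y_q)a_q)_q\big).
\]
Put $C_0=|G|^{2^\nu}+\nu+2$. A state is \emph{rich} if, for each orbit $O$, the number of $j\in I$ with $a_j\in O$ is zero or at least $C_0$.
\end{definition}

Both properties are preserved by the action. We record three facts.
\begin{enumerate}
\item[(a)] If $\alpha$ fixes the restriction of $\xi$ to $S\setminus j$, then $\ins_j\alpha$ fixes $\xi$. This is clear from the longitude at $j$.
\item[(b)] A surjective state stays surjective when a strand is deleted, provided another strand with a color in the same orbit remains. Indeed, the image in the abelianization of $G$ is unchanged.
\item[(c)] If $b\in B_V$, then $b(t_i)t_i^{-1}\in\bigcap_{j\in V}N_j$, and the normalized $y_q$ lies in $\bigcap_{j\in V\setminus q}N_j$. So $\Gamma^{\nu+2}$ fixes every state, by Lemma \ref{lem:filt}.
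\end{enumerate}

\begin{proposition}\label{prop:orbit}
Let $\xi=(\rho,(a_q))$ be a surjective rich state.
\begin{enumerate}
\item We have $|\xi\Gamma^1|\gg\prod_{j\in I}|Ga_j|$.
\item If the moving colors meet every orbit, then $\xi\Gamma^1$ consists of all states $(\rho',(a'_q))$ with $a'_q\in Ga_q$ and $\rho'(w)=\rho(w)$. Its size is $|G|^3\prod_q|Ga_q|/|[G,G]|$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Reserve $\nu$ moving strands from each orbit that has moving strands. We show that the other moving strands can be given arbitrary colors in their orbits. Let $G_0=G$, and let $G_1\supseteq G_2\supseteq\cdots$ be the lower central series of $\rho(N_I)$. Since $G_{\nu+1}=1$, it suffices by induction on $m\le\nu$ to multiply one unreserved color $a_j$ by a generator of $G_m/G_{m+1}$, while all further changes to unreserved moving colors are by elements of $G_{m+1}$.

By (b), the quotient $G_m/G_{m+1}$ is generated by elements $\rho(g)$ with $g\in F_{S\setminus j}$. For $m\ge1$ we may take $g$ to be an iterated commutator of conjugates of the $x_i$, $i\in W$, where $W$ is a set of $m$ reserved strands. For $m=0$ take $W=\emptyset$. Choose $b\in B_j$ with $\ell_j(b)=g$. Then $\partial_Wb\in B_{W\cup j}$, and $\ell_j(\partial_Wb)=g$ by \eqref{eq:long}. For this braid, $g^{-1}y_j$ and the $y_q$ with $q\notin W\cup j$ lie in $\bigcap_{i\in W\cup j}N_i$ when normalized. By Lemma \ref{lem:filt} they map into $G_{m+1}$, as required.

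(2) Every state in the orbit satisfies the conditions. Conversely, let $\xi'$ satisfy them. Put $N=N_I$ and $A=N\cap\ker\rho$. Since $\rho(N)=G$, some $N$-modification $\theta$ of the identity has $\xi\theta=\xi'$. Its defect $\delta$ lies in $A\cap N^*$.

Choose $I_1\subseteq I$ with one strand for each orbit. For $i\in I_1$, let $C_i$ be the preimage in $F$ of the stabilizer of $a_i$. For $j\in I\setminus I_1$, choose $i(j)\in I_1$ and $g_j\in F$ with $\rho(g_j)a_{i(j)}=a_j$. We claim that $A$ is the normal closure $A_0$ of the sets $\tau_i(C_i)$ together with
\begin{equation}\label{eq:extra}
x_i^2\quad(i\in I_1),\qquad x_j^{-1}(g_j*x_{i(j)})\quad(j\in I\setminus I_1).
\end{equation}
Clearly $A_0\subseteq A$. The map $\K\to N/A_0$ given by $\rho(g)a_i\mapsto gx_ig^{-1}$ is well defined and respects the relations of $G$. It gives a surjection $G\to N/A_0$ that is a section of $\rho$. This proves the claim.

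The module $\overline N$ is free over $\ZZ_2$ on the $[x_j]$, and the elements \eqref{eq:extra} have linearly independent images in it. Since $\delta$ maps to zero there, $[\delta]\in\overline A$ lies in the span of the $[\tau_i(C_i)]$. Corollary \ref{cor:lift} gives a braid in $\Gamma^1$ that carries $\xi$ to $\xi'$.

It remains to count. A nonlinear irreducible character of the $2$-group $G$ is induced from a subgroup of index two, so it vanishes on one of the generators $e_{a_q}$. Hence $\prod_qe_{a'_q}$ is uniformly distributed on a coset of $[G,G]$ as the $a'_q$ vary. Also $\rho'(r)\in[G,G]$ for all $|G|^3$ choices of the $\rho'(t_i)$. This gives the stated size.
\end{proof}

\subsection{Self-Linking}
Call a finite $2$-group \emph{almost abelian} if it has exponent $O(1)$ and an abelian normal subgroup of index $O(1)$. This property passes to subgroups of products of $O(1)$ such groups. An irreducible representation of such a group has image of order $O(1)$. If the group has $k$ generators, its order is $e^{O(k)}$ by Schreier's bound.

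\begin{proposition}\label{prop:self}
Let $\xi$ be a surjective rich state, let $V\subseteq I$ have $m\le\nu+1$ elements, and let $p\in V$. There is an almost abelian quotient $F_{S\setminus p}/K$ such that, for $b\in B_V$, the orbit $\xi b\Gamma^{m+1}$ depends only on $\ell_p(b)$ modulo $K$.
\end{proposition}
\begin{proof}
Put $V'=V\setminus p$. Choose a set $J\subseteq I\setminus V'$ of $|G|^{2^\nu}+1\ge3$ strands, containing $p$, with colors in the orbit of $a_p$. Put $T=S\setminus J$. By richness and (b), for $j\in J$ there is $g_j\in F_{T\setminus V'}$ with $\rho(g_j)a_p=a_j$. We take $g_p=1$.

Let $H$ be the image of $F_T$ under $(\rho\del_U)_{U\subseteq V'}$. Then $|H|<|J|$. Define a map to a free pro-$2$ product,
\[
f\colon F\to H*\langle x\rangle,\qquad\langle x\rangle\simeq\ZZ_2,
\]
as the quotient map on $F_T$ and by $f(g_j^{-1}x_jg_j)=x$ for $j\in J$. Each $\rho\del_U$ with $U\subseteq V'$ factors through $f$, with $x\mapsto e_{a_p}$. The kernel $E$ of $H*\langle x\rangle\to H$ is free on the elements $hxh^{-1}$, $h\in H$.

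For $j\in J$ let $\mathcal X_j$ be the set of $F_T$-conjugates of $x_j$. It maps onto the basis of $E$. Choose a homomorphism $\psi\colon E\to N_J$ with $f\psi=\mathrm{id}$ that sends the basis elements into \emph{distinct} sets $\mathcal X_j$ with $j\ne p$. Put
\[
M_j=N_{J\setminus j},\quad M=\bigcap_{j\in J}M_j,\quad A=M\cap\ker f,\quad
C_j=\{g\in M_j:f(g)\in\langle f(x_j)\rangle\}.
\]
Then $\tau_j(C_j)\subseteq A$ and $\psi(E)\subseteq M_p$. Also $\psi([E,E])\subseteq M$, because $\psi(E)$ is procyclic modulo each $M_j$.

\medskip\noindent\emph{Step 1: $A$ is the normal closure of the sets $\tau_j(C_j)$.}
First, $M$ is the normal closure in $N_J$ of the commutators $[u,v]$ with $u\in\mathcal X_i$, $v\in\mathcal X_j$ and $i\ne j$. Indeed, modulo these, every element of $N_J$ is a product $\prod_jn_j$ with $n_j\in\langle\mathcal X_j\rangle$, and $\del_{J\setminus j}$ recovers $n_j$.

Now work modulo the normal closure of the $\tau_j(C_j)$. The normal subgroup $M_j\cap\ker f$ commutes with $x_j$, hence with $N_j$. So $[u,v]$ does not change when one entry is replaced by an element of some $\mathcal X_{i'}$ with the same image under $f$, as long as the two indices stay distinct. Since $|J|\ge3$, the commutator depends only on $f(u)$ and $f(v)$. If $f(u)\ne f(v)$, it equals $\psi([f(u),f(v)])$. If $f(u)=f(v)$, it is trivial: after a conjugation, $v=x_j$ and $u\in C_j$. We also see that $M\subseteq N_j$ in this quotient, for every $j\in J$.

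For $u\in\mathcal X_i$, the element $u^{-1}\psi f(u)$ lies in $M_j\cap\ker f$ for some $j$, so it centralizes $M$. Hence $u$ normalizes $\psi([E,E])$, and this subgroup is normal in $N_J$. It contains the commutators above, so it equals $M$. Since $f$ is injective on it, $A$ is trivial in the quotient.

\medskip
Let $\xi_U$ be the restriction of $\xi$ to $S\setminus U$, on which $\Gamma_S$ acts through $\del_U$. Let $\Sigma$ be the common stabilizer of the $\xi_U$ for $U\subseteq V'$. Let $\Delta\trianglelefteq\Gamma_S$ consist of the braids that restrict trivially to $T\cup j$ for every $j\in J$. Let $K_0$ be the kernel of the map $F_{S\setminus p}\to H\times\ZZ_2^\times$ given by $f$ and $\chi$.

\medskip\noindent\emph{Step 2: if $b\in B_p$ and $\ell=\ell_p(b)\in[K_0,K_0]$, then $b\in\Sigma\Delta$.}
Write $b(t_i)=n_it_i$, and let $y_q$ be the normalized longitudes. Then $n_i\in N_p$, and $y_q\in N_p$ for $q\ne p$. The abelianization of $N_p$ is free on $x_p$ over $\ZZ_2[[F_{S\setminus p}]]$. In it, the equation $b(w)=w$ reads
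\[
\sum_iD_in_i+\sum_{q\ne p}D_qy_q=rx_{<p}(1-\ell)\cdot x_p,
\]
where the $D$'s and $\mathfrak a$ now refer to $S\setminus p$. Let $\mathfrak b$ be the kernel of $\ZZ_2[[F_{S\setminus p}]]\to\ZZ_2[H]$. We have $K_0\subseteq1+(\mathfrak a\cap\mathfrak b)$, so $1-\ell\in\mathfrak a\mathfrak b$. By \eqref{eq:basis}, the classes of the $n_i$ and of the $y_q$ with $q\ne p$ lie in $\mathfrak bx_p$. Thus $f$ maps these elements into $[E,E]$. Also $f(y_p)\in E$.

Let $\beta_0$ be the pre-braid with $\beta_0(t_i)=\psi f(n_i)t_i$ and longitudes $\psi f(y_q)$. Then $f\beta_0=fb$, and $\beta_0$ is the identity modulo each $M_j$. So its defect lies in $A$. By Step 1, Corollary \ref{cor:lift} applies, with $C_q=1$ for $q\notin J$. The resulting braid $\beta$ lies in $\Delta$. Moreover $f\beta=fb$, and the longitudes of $\beta$ and $b$ have the same images under $f$ up to powers of the $f(x_q)$. Hence $\xi_U\beta=\xi_Ub$ for all $U\subseteq V'$, which proves Step 2.

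\medskip\noindent\emph{Step 3: the quotient.}
Let $|G|=2^n$ and $b\in B_p$. Then $b^2$ is trivial modulo $F_{(2)}$, and by induction $b^{2^i}$ is trivial modulo $F_{(i+1)}$. So $b^{|G|}$ fixes every homomorphism $F\to G$, and $b^{|G|^2}$ fixes every state. The same holds after deleting strands, so $b^{|G|^2}\in\Sigma$.

Let $K$ be generated by $[K_0,K_0]$ and the $|G|^2$-th powers in $F_{S\setminus p}$. The image of $K_0$ in $F_{S\setminus p}/K$ is abelian of index at most $2|H||G|^2$, so this quotient is almost abelian. The group $B_p\cap\Sigma\Delta$ contains $\ell_p^{-1}([K_0,K_0])$ and all $|G|^2$-th powers in $B_p$. By Lemma \ref{lem:push} it contains $\ell_p^{-1}(K)$.

\medskip\noindent\emph{Step 4: conclusion.}
Let $b\in B_V$ satisfy $\ell_p(b)\in K$. By Step 3, some $\beta\in\Delta$ acts as $b$ on every $\xi_U$. In particular $\xi\beta=\xi b$, and $\beta$ fixes $\xi_U$ for $U\ne\emptyset$. By (a), all these properties persist when $\beta$ is replaced by $\partial_j\beta$ with $j\in V'$. So we may assume that $\del_j\beta=1$ for all $j\in V'$. A set of at most $m$ moving strands either omits a strand of $V'$ or contains at most one strand of $J$. Therefore $\beta\in\Gamma^{m+1}$, and $\xi b\in\xi\Gamma^{m+1}$. Applying this to $b=b_1b_2^{-1}$ and using the normality of $\Gamma^{m+1}$ gives the proposition.
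\end{proof}

\section{Arithmetic Links as Braid Closures}\label{sec:arith}

\subsection{Braid Presentations}
By a theorem of Serre (see \cite{Lab}), the Galois group of the maximal pro-$2$ extension of $\QQ_2$ is $\langle t_1,t_2,t_3\mid r\rangle$. We fix such an identification. Its cyclotomic character is $\chi$. Indeed, by Kummer theory a cocycle with values in $\ZZ_2(1)$ may be prescribed freely on the $t_i$. So the cyclotomic character kills $D_1,D_2,D_3$, and this determines it.

\begin{definition}
Let $S$ be a finite set of odd primes, ordered in any way. A \emph{braid presentation} of $S$ is a pair $(\pi,\theta)$, with $\pi\colon F_S\to\GS_S$ and $\theta\in\Gamma_S$, such that for some embeddings $\overline\QQ\to\overline\QQ_p$:
\begin{enumerate}
\item[(P1)] on $\langle t_1,t_2,t_3\rangle$, the map $\pi$ is induced by the embedding at $2$;
\item[(P2)] for $p\in S$, the element $\pi(x_p)$ is the image of a generator of tame inertia at $p$, and $\pi(y_p)$ is the image of an arithmetic Frobenius at $p$;
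\item[(P3)] $\pi\theta(t_1)$ is a complex conjugation, and $\pi\theta(t_2)=1$.
\end{enumerate}
\end{definition}

Deleting strands restricts a braid presentation to any subset of $S$. Note that $\chi$ is the cyclotomic character composed with $\pi$.

\begin{lemma}\label{lem:rel}
Let $\pi$ and the $y_p$ satisfy (P1) and (P2), and let $\pi(\iota)$ be a complex conjugation. Put $R=\ker\pi$ and $r_p=\tau_p(y_p)$.
\begin{enumerate}
\item The map $\pi$ is onto, and $R\cap F_{(2)}$ has index two in $R$. Any $v\in R\setminus F_{(2)}$ is congruent to $t_2$ modulo $F_{(2)}N_S$.
\item The group $R$ is normally generated by $v$, $r$, $\iota^2$ and the $r_p$.
\item There are units $u_p\in\ZZ_2^\times$ with $[r]=[\iota^2]+\sum_pu_p[r_p]$ in $\overline R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The elements $t_1,t_3,x_p$ map to a basis of the Frattini quotient of $\GS_S$, which is the Galois group of $\QQ(\zeta_8,\sqrt p:p\in S)$. The elements $t_2$ and $x_p$ fix $\zeta_8$. This gives all three claims.

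(2) Let $\lambda\colon R\to\FF_2$ be $F$-invariant and kill these elements. It defines a central extension of $\GS_S$ whose embedding problem is solvable at every place, and hence over $\QQ$. After a quadratic twist, a solution is unramified outside $S\cup\{2,\infty\}$. So the extension splits, and $\lambda$ extends to $F$. Since $\lambda(v)=0$, part (1) gives $\lambda=0$.

(3) A character $\lambda\colon\overline R\to\mu_{2^\infty}$ transgresses to a Brauer class of $\QQ$ unramified outside $S\cup\{2,\infty\}$. Identify $\mu_{2^\infty}$ with $\QQ_2/\ZZ_2$ as a group. The invariant at $\infty$ is $\lambda(\iota^2)$. At $p\in S$, the local pro-$2$ Galois group has a minimal presentation with the single relation $r_p$. Local transgression followed by the invariant map is an endomorphism of $\QQ_2/\ZZ_2$. By minimality it is nonzero on the element of order two. So the invariant at $p$ is $\lambda(r_p)$ times a unit independent of $\lambda$. The same holds at $2$, with $r$ in place of $r_p$. The invariants sum to zero for every $\lambda$. Since $\chi(\iota)=-1$ gives $2[\iota^2]=0$, dividing by the unit at $2$ yields the relation.
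\end{proof}

We shall use the following expression for the defect of a pre-braid:
\begin{equation}\label{eq:defect}
\theta(w)w^{-1}=\theta(r)\prod_{p\in S}\big(x_{<p}r_px_{<p}^{-1}\big)\,r^{-1}.
\end{equation}

\begin{theorem}\label{thm:alexander}
Every $S$ has a braid presentation. For any braid presentation, $R=\ker\pi$ is normally generated by $r$, $\theta(t_2)$ and the elements $r_p=\theta(x_p)x_p^{-1}$.
\end{theorem}
\begin{proof}
Start with data as in Lemma \ref{lem:rel}. Replacing the basis element $x_p$ by $x_p^{u_p}$ multiplies $[r_p]$ by $u_p$, so we may assume that all $u_p=1$. Let $\theta_0$ send $t_1,t_2,t_3,x_p$ to $\iota,v,t_3,y_p*x_p$. It preserves $\chi$ and is the identity modulo $F_{(2)}N_S$, so it is a pre-braid. In $\overline R$ we have $[\theta_0(r)]=[\iota^2]+3[v]-3[v]$. By \eqref{eq:defect} and Lemma \ref{lem:rel}(3), the defect of $\theta_0$ lies in $R^*$.

Let $A=R\cap F_{(2)}$. The group $R/A^*$ has a central subgroup of index two, so it is abelian. Lemma \ref{lem:lift}(1) gives an $R$-modification $\theta_1$ with defect in $A^*\subseteq F_{(3)}$. The quadratic term of the Magnus expansion of $r$ modulo $2$ is the nondegenerate tensor $t_1\otimes t_1+t_2\otimes t_3+t_3\otimes t_2$. The map induced by $\theta_1$ on $F/F_{(2)}N_S$ fixes this tensor, so it is invertible. Thus $\theta_1$ is a pre-braid. By Lemma \ref{lem:lift}(2), some $A$-modification $\theta$ of $\theta_1$ is a braid. Modifications by $R$ preserve (P1)--(P3).

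For the second claim, take $v=\theta(t_2)$ and $\iota=\theta(t_1)$ in Lemma \ref{lem:rel}(2). By \eqref{eq:defect}, the relation $\iota^2$ follows from the others.
\end{proof}

In particular, if $R_T$ denotes the kernel for the restriction to $T\subseteq S$, then deletion maps $R$ onto $R_T$.

\subsection{Changing a Longitude}
The element $\ell_p(\theta)$ lifts a Frobenius element of $p$ in $\GS_{S\setminus p}$. We now show that every such lift occurs.

\begin{proposition}\label{prop:rebase}
Let $(\pi,\theta)$ be a braid presentation of $S$. Let $p\in S$, $h\in F_{S\setminus p}$ and $u\in R_{S\setminus p}$. There is a braid presentation $(\pi',\theta')$ with the same restriction to $S\setminus p$ and with $\ell_p(\theta')=h\ell_p(\theta)uh^{-1}$.
\end{proposition}
\begin{proof}
We keep $F$ and $\pi$ fixed and vary the two bases $(t_i,x_q)$ and $(t'_i,y_q*x_q)$, where $t'_i=\theta(t_i)$. At the end we identify the first basis with the standard one. Put $A=R\cap N_p$. The commutator induces a bilinear map $N_p\times R\to\overline A$ that vanishes on $N_p\times A$. Let $W$ be the span of its values. Since conjugation acts on $\overline A$ by scalars, every element of $W$ is the class of a product $\prod_b[n_b,b]$, where $n_b\in N_p$ and $b$ runs over any given finite set of normal generators of $R$ modulo $A$.

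Lift $u$ to $\tilde u\in R$. Replace $x_p$ by $h*x_p$, and $y_p$ by $hy_p\tilde uh^{-1}$. The element $r_p\in A$ keeps its class in $\overline A/W$. In \eqref{eq:defect}, each other factor is conjugated by an element of $N_p$. So the new defect lies in $A$, and its class lies in $W$.

Consider the following moves, for $n\in N_p$.
\begin{itemize}
\item Conjugate $t_1,t_2,t_3$ by $n$. This conjugates the last factor of \eqref{eq:defect} by $n$.
\item Replace $t'_3$ by $n^{-1}t'_3$. This adds a unit multiple of the class of $[n,t'_2]$ to the class of the defect.
\item For $q\ne p$, conjugate $x_q$ and $y_q$ by $n$. This conjugates the factor indexed by $q$ by $x_{<q}nx_{<q}^{-1}$. It conjugates the factors with later indices by elements of $N_p$, and leaves the earlier ones alone.
\end{itemize}
Using the third move for increasing $q$, we can conjugate the factors indexed by $q\ne p$ by any prescribed elements of $N_p$. By Theorem \ref{thm:alexander}, these factors, together with $r$ and $t'_2$, normally generate $R$ modulo $A$. So the moves can add any element of $W$ to the class of the defect. We make this class zero, and then apply Lemma \ref{lem:lift}(2) with $A$. Every step preserves the property of being a basis, conditions (P1)--(P3), and the restriction to $S\setminus p$. Only the first step changes $y_p$ modulo $N_p$.
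\end{proof}

\section{A Preliminary Estimate}\label{sec:prelim}

From now on $L=\log X$. A \emph{$B$-representation} is a nontrivial irreducible Artin representation over $\QQ$ whose image is a $2$-group of order at most $B$.

\begin{lemma}\label{lem:cheb}
Fix $A,B\ge1$ and $0<\varepsilon<1$. There is a set $\mathcal E$ of $O(XL^{-A})$ integers with the following property. If $n,n'\le X$ lie outside $\mathcal E$, and $\sigma$ is a $B$-representation unramified at the primes not dividing $2nn'$, then
\[
\sum_{p\le x}\tr\sigma(\Frob_p)\ll xL^{-A}\qquad\big(\exp(L^\varepsilon)\le x\le X\big).
\]
\end{lemma}
\begin{proof}
Let $q(\sigma)$ be the product of the odd primes ramified in $\sigma$. The conductor of $\sigma$, and the discriminant of the field it cuts out, are at most $(2q(\sigma))^{O(1)}$. Irreducible Artin representations with nilpotent image are cuspidal automorphic \cite[Ch.~3, \S7]{AC}. We use the zero density estimate of \cite[Theorem 1.2]{BTZ}: the cuspidal representations of $\mathrm{GL}_m$ over $\QQ$ that satisfy the Ramanujan conjecture and have analytic conductor at most $Q$ have in total $\ll_m(QT)^{O_m(\delta)}$ zeros with real part at least $1-\delta$ and imaginary part in $[-T,T]$.

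Take $T=L^{A+3}$, and call $\sigma$ exceptional if its $L$-function has such a zero. For a small enough constant $\delta$, there are $O(TQ^{1/8})$ exceptional $\sigma$ with $q(\sigma)\le Q$. Put $Q_0=(TL^A)^4$. Let $\mathcal E$ consist of the $n\le X$ such that $(n,q)\ge\sqrt q$ for some $q=q(\sigma)>Q_0$ with $\sigma$ exceptional. Summing over these $q$,
\[
|\mathcal E|\le X\sum_q2^{\omega(q)}q^{-1/2}\ll XTQ_0^{-1/4}=XL^{-A}.
\]

Let $\sigma$ be as in the statement. If $q(\sigma)>Q_0$, then $\sigma$ is not exceptional, because $q(\sigma)\mid nn'$. The explicit formula bounds the sum with logarithmic weights by $O(x^{1-\delta}TL^2+xL^2/T)$, and partial summation gives the claim.

If $q(\sigma)\le Q_0$, the effective Chebotarev theorem \cite{LO} bounds the sum by $O(x^\beta+xe^{-c\sqrt{\log x}})$, where $c>0$ depends on $B$ and $\beta$ is a possible exceptional zero of the Dedekind zeta function. By Stark \cite{Stark}, such a zero very close to $1$ comes from a quadratic subfield. Siegel's theorem then gives $1-\beta\gg L^{-\varepsilon/2}$, which suffices.
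\end{proof}

We shall also use the standard bound
\begin{equation}\label{eq:mult}
\sum_{n\le X}g(n)\ll\frac XL\exp\Big(\sum_{p\le X}\frac{g(p)}p\Big)
\end{equation}
for multiplicative $g\ge0$ supported on square-free integers and bounded on primes.

\section{Colorings by Nilpotent Keis}\label{sec:nilcol}

Until \S\ref{sec:all}, $\K$ is a nonempty nilpotent kei and $G=G_\K$. The letter $C$ denotes a large constant depending on $\K$, which may change from line to line.

\subsection{Interpretation of $\K$-colorings}
The elements $\mathfrak m_{\mathfrak p}$ generate $\mathfrak G_n$. So a coloring sends all primes above $p$ into a single orbit $\varpi(p)\in\pi_0(\K)$. We call $\varpi$ its \emph{type}, and write $\col_\varpi(n)$ for the number of colorings of that type. By Lemma \ref{lem:group}, a coloring is surjective if and only if its type is.

Let $\epsilon_p$ be the $\FF_2$-valued Galois character of $\QQ_p(\sqrt{p^*})/\QQ_p$, and let $\deg$ be the unramified character with value $1$ on Frobenius. A \emph{local coloring} at $p$ is a pair $(a,g)\in\K\times G$ with $ga=a$. Since $g$ commutes with $e_a$, it defines a local Galois representation $e_a^{\epsilon_p}g^{\deg}$. If $n$ is even, let $\mathcal D$ be the set of local colorings at $2$ with $a\in\varpi(2)$. If $n$ is odd, let $\mathcal D$ be the set of unramified representations $g^{\deg}$ at $2$. In both cases $|\mathcal D|=|G|$, and each member of $\mathcal D$ defines a map $\langle t_1,t_2,t_3\rangle\to G$ that kills $r$.

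\begin{proposition}\label{prop:interp}
Let $(\pi,\theta)$ be a braid presentation of the set $S$ of odd primes dividing $n$, and let $\varpi$ be a surjective type. Each element of $\mathcal D\times\prod_{p\in S}\varpi(p)$ defines a surjective state $\xi=(\rho,(a_p))$. Write $\xi\theta=(\rho',(a'_p))$. Then $\col_\varpi(n)$ is the number of elements for which
\begin{equation}\label{eq:close}
\rho'(t_2)=1\quad\text{and}\quad a'_p=a_p\ \text{ for all }p\in S.
\end{equation}
\end{proposition}
\begin{proof}
By Theorem \ref{thm:alexander}, condition \eqref{eq:close} says that $\rho$ factors through $\GS_S$ and that the Frobenius at $p$ fixes $a_p$. So we are counting Galois representations $\rho$ into $G$, unramified at the primes not dividing $n$, together with a local coloring $(a_p,g_p)$ that induces $\rho$ at each $p\mid n$, where $a_p\in\varpi(p)$. Such a $\rho$ factors through $\mathfrak G_n$. If $\mathfrak p$ is the chosen prime above $p$, then $\sigma\mathfrak p\mapsto\rho(\sigma)a_p$ is a coloring of type $\varpi$. The coloring determines the $a_p$ and the images of all inertia groups, and hence determines $\rho$.

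Conversely, a surjective coloring $f$ is equivariant for a homomorphism $\mathfrak G_n\to\Inn(\K)$ with $\mathfrak m_{\mathfrak p}\mapsto\varphi_{f(\mathfrak p)}$ \cite[\S2]{DS}. At $p\mid n$ this homomorphism comes from a local coloring with $a_p=f(\mathfrak p)$. We lift it to $G$ through successive central extensions of order two. At each stage, the local colorings give local lifts at $p\mid n$, and there are unramified lifts at the other primes. The obstruction is a Brauer class that vanishes at all finite places, so it vanishes by reciprocity. A quadratic twist makes the global lift agree with the local ones on all inertia groups. It then comes from local colorings with the same $a_p$, and we can continue.
\end{proof}

\subsection{Equidistribution of Arithmetic Braids}
Let $n_0$ be square-free, and let $S_0$ be its set of odd prime factors. Let $P_1,\dots,P_k$ be disjoint nonempty finite sets of odd primes not dividing $n_0$. For $\mathbf p\in\prod_jP_j$ put $n(\mathbf p)=n_0p_1\cdots p_k$. Write $k'=1+k+\omega(n_0)$. For a constant $B=B(\K)$, specified in the next proof, put
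\[
\eta=\sum_{j=1}^k\bigg(\frac1{|P_j|}+\EE_{\mathbf p,\mathbf p'}\max_\sigma\Big|\EE_{p\in P_j}\frac{\tr\sigma(\Frob_p)}{\dim\sigma}\Big|\bigg).
\]
Here $\EE$ with a subscript is a uniform average, and $\sigma$ runs over the $B$-representations unramified at the primes not dividing $2n_0\prod_{i<j}p_ip'_i$.

Order $S_0\cup P_1\cup\dots\cup P_k$ so that $S_0<P_1<\dots<P_k$, and take a braid presentation of this set. For each $p\notin S_0$ in increasing order, apply Proposition \ref{prop:rebase} with $h$ and $u$ chosen independently and Haar-randomly. Only their classes modulo $F_{(B)}$ will matter, so we may draw them from finite sets of representatives. This gives a \emph{random presentation} $(\pi,\theta)$, and $\mathbf E$ denotes expectation over it.

Restriction to the primes of $n(\mathbf p)$ gives a braid $\theta(\mathbf p)\in\Gamma_{S_0\sqcup I}$, where $I=\{1,\dots,k\}$. These braids all have the same restriction to $S_0$. So for a state $\xi$, the states $\xi\theta(\mathbf p)$ lie in a single $\Gamma^1$-orbit, which we call $\mathcal O_\xi$.

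\begin{theorem}\label{thm:equi}
Let $\xi$ be a surjective rich state on $S_0\sqcup I$, and let $f$ be a function on states with values in $[0,1]$. Then
\[
\mathbf E\,\Big|\EE_{\mathbf p}f(\xi\theta(\mathbf p))-\EE_{\xi'\in\mathcal O_\xi}f(\xi')\Big|\le C^{k'}\eta^{1/C}.
\]
\end{theorem}
\begin{proof}
We work on the set $Y$ of surjective rich states, which has at most $C^{k'}$ elements.

\medskip\noindent\emph{Decomposition.}
For nonempty $V\subseteq I$, let $\mathsf A_V$ be the operator of averaging over $B_V$. These operators commute, because the $B_V$ are normal. List the sets $V$ in order of decreasing size, and put
\[
f_V=(1-\mathsf A_V)\prod_{W\text{ before }V}\mathsf A_Wf.
\]
By Lemma \ref{lem:filt}, the sum $\sum_Vf_V$ is $f$ minus its $\Gamma^1$-average. Each $f_V$ is bounded by $1$, is invariant under $\Gamma^{|V|+1}$, and has mean zero on every $B_V$-orbit. It vanishes for $|V|>\nu+1$. So fix $V$ with $m=|V|\le\nu+1$. Let $j$ be its largest element, and let $V'=V\setminus j$.

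\medskip\noindent\emph{Cauchy--Schwarz.}
Factor $\theta(\mathbf p)$ as in \eqref{eq:comb}, and split the average according to the $m$ states $\xi\lambda_m,\ \xi\lambda_m\lambda_{m-1},\dots$. This writes $\EE_{\mathbf p}f_V(\xi\theta(\mathbf p))$ as a sum of $|Y|^m$ terms
\begin{equation}\label{eq:term}
\EE_{\mathbf p}\,f_V\big(\xi'\partial_V\theta(\mathbf p)\big)\prod_{i\in V}v_i(\mathbf p),
\end{equation}
where $\xi'\in Y$ and $v_i$ is an indicator function independent of $p_i$. Modulo $\Gamma^{m+1}$, an element of $B_V$ is determined by its restriction to $S_0\cup V$. So the first factor in \eqref{eq:term} equals
\[
g\big((p_i)_{i\in V}\big)=f_V\big(\xi'\,\ins\partial_V(\theta(\mathbf p)|_{S_0\cup V})\big).
\]
After $m$ applications of the Cauchy--Schwarz inequality, the $2^m$-th power of \eqref{eq:term} is at most
\begin{equation}\label{eq:box}
\EE_{(p_i^0,p_i^1)_{i\in V'}}\Big|\EE_{p\in P_j}\prod_{e\in\{0,1\}^{V'}}g\big((p_i^{e_i})_{i\in V'},p\big)\Big|^2.
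\end{equation}
By Jensen's inequality it suffices to show that \eqref{eq:box} has expectation at most $C^{k'}\eta$. The terms with some $p_i^0=p_i^1$ contribute at most $\eta$. Fix distinct $p_i^0,p_i^1$, and let $T$ be the union of these primes with $S_0$.

\medskip\noindent\emph{Reduction to one longitude.}
Identify the groups $\Gamma_{T\cup p}$ for $p\in P_j$, and put $b_p=\partial_p(\theta|_{T\cup p})\in B_p$. The product in \eqref{eq:box} is $\Psi(b_p)$, where
\[
\Psi(b)=\prod_ef_V\big(\xi'\,\ins\partial_{V'}(b|_e)\big)\qquad(b\in B_p\subseteq\Gamma_{T\cup p}),
\]
and $b|_e$ is the restriction to $S_0\cup\{p_i^{e_i}\}_{i\in V'}\cup p$.

The function $\Psi$ has Haar mean zero on $B_p$. To see this, multiply $b$ on the right by a Haar-random element of $B_{V^0}$, where $V^0=\{p_i^0\}_{i\in V'}\cup p$. Only the factor with $e=0$ changes. By \eqref{eq:comb} and the existence of sections, that factor is averaged over $B_V$ modulo $\Gamma^{m+1}$, which gives zero.

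By Proposition \ref{prop:self} and \eqref{eq:long}, $\Psi(b)$ depends only on the images of $\ell_p(b)$ under $O(1)$ homomorphisms to an almost abelian group. Put $z_p=\ell_p(\theta|_{T\cup p})\in F_T$. Since $p$ is the last strand, $\ins_p$ has trivial longitude at $p$, and \eqref{eq:long} gives $z_p=\theta|_T(\ell_p(b_p))$. Together with Lemma \ref{lem:push}, this shows that
\[
\Psi(b_p)=\phi(z_p),
\]
where $\phi$ is a function of mean zero on an almost abelian quotient $Q$ of $F_T$, and $|\phi|\le1$. Both $Q$ and $\phi$ depend on the random presentation only through $\theta|_T$. We have $|Q|\le C^{k'}$. Let $B$ be a bound, depending only on $\K$, for the order of the image of an irreducible representation of $Q$.

\medskip\noindent\emph{The random choices.}
By Plancherel's formula, with Hilbert--Schmidt norms,
\[
|\EE_{p\in P_j}\phi(z_p)|^2\le\sum_{\sigma\ne1}\dim\sigma\,\|\EE_{p\in P_j}\sigma(z_p)\|^2,
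\]
where $\sigma$ runs over the irreducible representations of $Q$. Condition on all choices made before the block $P_j$. They fix the presentation of $T$, which later steps do not alter. Likewise, $z_p$ is not altered after step $p$.

Given the steps before $p$, we have $z_p=h\ell uh^{-1}$, where $\ell$ lifts a Frobenius element of $p$ in $\GS_T$, and $h\in F_T$ and $u\in R_T$ are independent and uniform. If $\sigma$ is nontrivial on the normal subgroup $R_T$, the conditional mean of $\sigma(z_p)$ is zero. Otherwise $\sigma$ is a $B$-representation of $\GS_T$, and by Schur's lemma the conditional mean is the scalar $\tr\sigma(\Frob_p)/\dim\sigma$. The deviations from these means are martingale differences, so they are orthogonal. Therefore
\[
\mathbf E\,|\EE_{p\in P_j}\phi(z_p)|^2\le C^{k'}\bigg(\frac1{|P_j|}+\max_\sigma\Big|\EE_{p\in P_j}\frac{\tr\sigma(\Frob_p)}{\dim\sigma}\Big|^2\bigg),
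\]
with the maximum taken over the $B$-representations of $\GS_T$. Averaging over the $p_i^0,p_i^1$ gives the bound $C^{k'}\eta$.
\end{proof}

\begin{corollary}\label{cor:box}
Let $\varpi$ be a surjective type, defined on the primes of $n_0$ and the indices $1,\dots,k$. Suppose that each orbit is taken by none of the indices or by at least $C_0$ of them. Then
\[
\EE_{\mathbf p}\col_\varpi(n(\mathbf p))\le C^{1+\omega(n_0)}+C^{k'}\eta^{1/C}.
\]
If every orbit is taken by some index, then
\[
\big|\EE_{\mathbf p}\col_\varpi(n(\mathbf p))-\kappa(\K)\big|\le C^{k'}\eta^{1/C}.
\]
\end{corollary}
\begin{proof}
The average does not depend on a presentation, so we may compute it with the random one. Let $\Pi$ be the product of the sizes of the orbits $\varpi(q)$ over $q\in S_0\sqcup I$. Proposition \ref{prop:interp} provides $|G|\Pi$ initial states $\xi$, counted with multiplicity. For each, apply Theorem \ref{thm:equi} to the indicator function of \eqref{eq:close}. At most $|G|^2$ states satisfy \eqref{eq:close}, so Proposition \ref{prop:orbit}(1) gives the first bound.

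For the second, use Proposition \ref{prop:orbit}(2). A state satisfying \eqref{eq:close} has $\rho'(r)=\rho'(t_1)^2$, while $\rho(r)=1$. So it lies in $\mathcal O_\xi$ exactly when $\rho'(t_1)^2=1$, and $\rho'(t_3)$ is free. The main term is therefore
\[
|G|\Pi\cdot\frac{\#\{g:g^2=1\}\,|G|}{|G|^3\Pi/|[G,G]|}=\frac{\#\{g:g^2=1\}}{[G:[G,G]]}=\kappa(\K).\qedhere
\]
\end{proof}

\subsection{Proof of the Main Conjecture for Nilpotent $\K$}\label{sec:main}

\begin{proposition}\label{prop:dom}
Suppose that $\K$ has $d$ orbits. For fixed $s$ and $z,\varepsilon>0$,
\[
\sum_{\substack{n\in\NN^*_s\\n\le X}}z^{\omega(n)}\big(\col^\dom_\K(n)-\kappa(\K)d^{\omega(n)}\big)\ll XL^{z(d-1)-1+\varepsilon}.
\]
\end{proposition}
\begin{proof}
In this proof $C$ may also depend on $z$. Assume $\varepsilon<1$, and put $y=\exp(L^\varepsilon)$. Choose large constants $A_1,A_2,A_3$, each large in terms of the previous ones. Cut $(y,\infty)$ into intervals of the form $(x,x(1+L^{-A_2})]$. A \emph{box} is a set $\{n_0p_1\cdots p_k:p_j\in P_j\}$, where $n_0\in\NN^*_s$ has no prime factor above $y$, and the $P_j$ are the sets of primes in $k$ distinct intervals. Distinct boxes are disjoint, and for large $X$ they lie in $\NN^*_s$.

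Take $\mathcal E$ from Lemma \ref{lem:cheb} with $A=2A_3$. Call a box \emph{good} if it lies in $[1,X]$, if $k+\omega(n_0)\le A_1\log L$, and if the proportion of its elements in $\mathcal E$ is at most $L^{-A_3}$.

By Proposition \ref{prop:interp}, each summand is $O(C^{\omega(n)})$. By \eqref{eq:mult}, the integers with $\omega(n)>A_1\log L$ contribute
\[
\ll L^{-A_1}\sum_{n\in\NN^*_s,\ n\le X}(eC)^{\omega(n)}\ll X/L.
\]
Any other integer outside the good boxes has two prime factors in one interval, or is within $O(XL^{1-A_2})$ of $X$, or lies in a box with too many elements of $\mathcal E$. There are $O(XL^{1-A_2})$ such integers. By Cauchy--Schwarz and \eqref{eq:mult}, they also contribute $O(X/L)$.

Fix a good box and a surjective type $\varpi$. Call a type \emph{full} if every orbit is taken by at least $C_0$ of the $k$ indices. Freeze the $O(1)$ primes $p_j$ whose orbit is taken by fewer indices, and absorb them into $n_0$. The prime number theorem gives $|P_j|\gg xL^{-A_2-1}$ for an interval starting at $x$. So by Lemma \ref{lem:cheb}, the mean of $\eta$ over the frozen primes is $O(kL^{-A_3})$. Since $C^{k'}\le L^{O(A_1)}$, Corollary \ref{cor:box} shows that the mean of $\col_\varpi$ over the box is $\kappa(\K)+O(L^{-A_2})$ if $\varpi$ is full, and $O(C^{\omega(n_0)})$ otherwise.

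There are $d^{\omega(n)}$ types in all. The number that are not full is at most
\[
d^{1+\omega(n_0)}\sum_{i<C_0}\binom ki(d-1)^{k-i}\ll_\varepsilon d^{\omega(n_0)}(d-1+\varepsilon)^k.
\]
Hence the good boxes contribute
\[
\ll\frac XL+\sum_{\substack{n\in\NN^*_s\\n\le X}}\ \prod_{\substack{p\mid n\\p\le y}}C\prod_{\substack{p\mid n\\p>y}}z(d-1+\varepsilon)
\ll XL^{z(d-1)-1+(C+z)\varepsilon},
\]
by \eqref{eq:mult}. As $C$ does not depend on $\varepsilon$, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nil}]
We have $\col_\K=\sum_{\KL\le\K}\col^\dom_\KL$. Apply Proposition \ref{prop:dom} to each nonempty $\KL$. By \eqref{eq:mult}, the sub-keis with fewer than $d=d(\K)$ orbits are absorbed in the error term. This gives the first formula. The computation for trivial keis in \cite[\S6]{DS} states that
\[
\sum_{\substack{n\in\NN^*_s\\n\le X}}d^{\omega(n)}\sim\frac{\gamma_s^d}{(d-1)!}\prod_{p\nmid s}\frac{1+d/p}{(1+1/p)^d}\,XL^{d-1}.
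\]
The product converges absolutely, so it tends to $1$ as $s$ grows. Taking $z=1$ gives \eqref{eq:const}.
\end{proof}

\begin{corollary}\label{cor:moments}
Let $d=d(\K)$. For each integer $j\ge1$, the mean of $(\col_\K(n)/d^{\omega(n)})^j$ on $\NN^*_s\cap[1,X]$ tends to $\kappa^*(\K^j)$.
\end{corollary}
\begin{proof}
We have $\col_\K^j=\col_{\K^j}$, and $d(\K^j)=d^j$ by Lemma \ref{lem:nil}. Apply Theorem \ref{thm:nil} to $\K^j$ with $z=d^{-j}$.
\end{proof}

\begin{example}
For $k\ge1$, the sub-keis of $\KR_{2^k}$ with two orbits are the cosets of the subgroups of order $2^j$, $1\le j\le k$. Such a coset has $G$ dihedral of order $2^{j+1}$. Therefore
\[
c(\KR_{2^k})=\sum_{j=1}^k2^{k-j}\,\frac{2^j+2}4=2^{k-2}(k+2)-\frac12.
\]
\end{example}

\subsection{The Lower Bound for Arbitrary $\K$}\label{sec:all}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By Lemma \ref{lem:nil}, $\K$ has a nilpotent sub-kei $\KL$ with $d(\KL)=d$. Since $\col_\K\ge\col_\KL$, the first claim follows from Theorem \ref{thm:nil}. By Corollary \ref{cor:moments}, the first two moments of $\col_\KL(n)/d^{\omega(n)}$ have finite positive limits. The Paley--Zygmund inequality gives the second claim.
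\end{proof}

\section{The Transposition Keis $\KS_m$}\label{sec:transp}

\subsection{Interpretation of $\KS_m$-colorings}
Let $m\in\{3,4,5\}$. The generators of $G_{\KS_m}$ attached to adjacent transpositions generate it and satisfy the Coxeter relations, so $G_{\KS_m}=S_m$. By \cite[\S8.1]{DS}, surjective $\KS_m$-colorings of $n$ correspond to surjections $\mathfrak G_n\to S_m$ that send every $\mathfrak m_{\mathfrak p}$ to a transposition. Thus $\col^\dom_{\KS_m}(n)$ is $m!$ times the number of $S_m$-fields of degree $m$ that are unramified at primes not dividing $n$, and whose inertia at each $p\mid n$ acts through $\epsilon_p$ by a transposition.

\begin{lemma}\label{lem:fields}
Let $f=\col^\dom_{\KS_m}$.
\begin{enumerate}
\item For every $s$, the sum of $f$ over $\NN^*_s\cap[1,X]$ is asymptotic to $\kappa(\KS_m)\gamma_sX$.
\item For every $\delta>0$ we can write $f=f'+f''$ with $f',f''\ge0$, such that $\sum_{n\le X}f''(n)\le\delta X$ for large $X$, and, uniformly in the prime $p$,
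\[
\sum_{n\le X,\ p\mid n}f'(n)\ll_\delta X/p+X^{39/40}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\Sigma_v$ be sets of \'etale $\QQ_v$-algebras of degree $m$ which, for large $p$, contain all those with $p^2\nmid\Disc$. By \cite[Theorem 1.3]{Bha}, the number of $S_m$-fields with these completions and $|\Disc|\le X$ is asymptotic to
\[
\frac X2\sum_{M\in\Sigma_\infty}\frac1{|\Aut M|}\ \prod_p\Big(1-\frac1p\Big)\sum_{M\in\Sigma_p}\frac1{\Disc_p(M)\,|\Aut M|}.
\]
With no condition at infinity, the first sum is $2\kappa(\KS_m)/m!$. At each prime, the unramified algebras contribute $1$. At odd $p$, the permitted ramified algebras contribute $1/p$. At $2$ they contribute $1/8$, but then $|\Disc|=4n$, so their effective contribution is $1/2$. Counting odd and even $n$ separately gives the claim.

(2) We use the parametrization in \cite[\S2 and \S4]{Bha}. Each field gives a generic lattice point $v$ in a fundamental domain $\mathcal F\subseteq\mathbb R^N$, where $N=4,12,40$ for $m=3,4,5$. Here $\mathcal F$ is a cone, and $\Disc$ is a primitive form of degree $N$. Generic points have density one, and the number of them in $\mathcal F\cap\{|\Disc|\le X\}$ is asymptotic to the finite volume of this region.

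Let $f'$ count the fields with $\|v\|\le R\,|\Disc(v)|^{1/N}$. For large $R$, this bounded part of the region has almost all of the volume. It therefore has almost all of the generic points, which gives the bound for $f''$. A cube of side $O_R(X^{1/N})$ contains $O_R(X/p+X^{1-1/N})$ lattice points with $p\mid\Disc(v)$, by the Schwartz--Zippel lemma. This gives the bound for $f'$.
\end{proof}

\subsection{Proof of the Main Conjecture for $\K_0\sqcup\KS_{m_1}\sqcup\dots\sqcup\KS_{m_h}$}

\begin{proof}[Proof of Theorem \ref{thm:union}]
A sub-kei of $\KS_m$ is a disjoint union of keis $\KS_{m'}$ with $m'\le m$, and $\KS_2$ is a point. So each sub-kei of $\K$ has the form $\KL=\KL_0\sqcup\KL_1\sqcup\dots\sqcup\KL_t$, with $\KL_0$ nilpotent and $\KL_i\in\{\KS_3,\KS_4,\KS_5\}$ for $i\ge1$. We omit $\KL_0$ if it is empty. Let $\KL_i$ have $d_i$ orbits, and put $f_i=\col^\dom_{\KL_i}$. We have $G_\KL=\prod_iG_{\KL_i}$, so $\kappa(\KL)=\prod_i\kappa(\KL_i)$. The formula for disjoint unions in \cite[\S3.3]{DS}, with M\"obius inversion over sub-keis, gives
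\[
\col^\dom_\KL(n)=\sum_{n_0\cdots n_t=n}\ \prod_if_i(n_i)
\]
for square-free $n$.

We use the following standard consequence of partial summation. If nonnegative arithmetic functions have summatory functions asymptotic to $\alpha_iXL^{d_i-1}/(d_i-1)!$, then their convolution has summatory function asymptotic to $\prod_i\alpha_i\cdot XL^{d-1}/(d-1)!$, where $d=\sum_id_i$. The corresponding statement for upper bounds also holds. So sub-keis with fewer than $d(\K)$ orbits are negligible. We may therefore assume $d=d(\K)$, which forces $d(\KL_0)=d_0$. It remains to show that the sums of $\col^\dom_\KL(n)$ and of $\kappa(\KL)d^{\omega(n)}$ over $\NN^*_s\cap[1,X]$ are asymptotic.

Fix $Y\ge2$. Relax the condition that the $n_i\in\NN^*_s$ be pairwise coprime to the condition that no two share a prime $p\le Y$. Proposition \ref{prop:dom} and Lemma \ref{lem:fields}(1) hold for every $s$. By inclusion--exclusion, $f_i$ and $\kappa(\KL_i)d_i^{\omega}$ therefore have the same asymptotics on the integers with any prescribed set of prime factors up to $Y$. So the two relaxed sums are asymptotic. We must show that the tuples in which some $n_i$ and $n_j$, $i<j$, share a prime above $Y$ make a relative contribution that tends to zero as $Y\to\infty$. This is immediate for the functions $d_i^\omega$.

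For the $f_i$, fix $\delta>0$. At a cost of $O(\delta XL^{d-1})$, replace $f_j$ by $f'_j$, and also $f_i$ by $f'_i$ if $i\ge1$. Tuples with $n_j<\exp(\sqrt L)$ contribute $O(XL^{d-3/2})$. For the others, sum first over $n_j\le Z$, where $Z\ge\exp(\sqrt L)$ is $X$ divided by the remaining variables. By Lemma \ref{lem:fields}(2), this sum is
\[
\ll_\delta Z\big(u(n_i)+o(1)\big),\qquad\text{where }u(n)=\sum_{p\mid n,\ p>Y}\frac1p.
\]
We claim that
\[
\sum_{n\in\NN^*_s,\ n\le X}f_i(n)u(n)\ll_\delta\big(Y^{-1}+o(1)\big)XL^{d_i-1}.
\]
For $i\ge1$ this follows from Lemma \ref{lem:fields}(2). For $i=0$, Cauchy--Schwarz bounds the square of the sum by
\[
\sum_{n\in\NN^*_s,\ n\le X}d_0^{-\omega(n)}\col_{\KL_0^2}(n)\cdot\sum_{n\in\NN^*_s,\ n\le X}d_0^{\omega(n)}u(n)^2.
\]
The first factor is $O(XL^{d_0-1})$ by Theorem \ref{thm:nil} and Lemma \ref{lem:nil}(3). The second is $O(Y^{-2}XL^{d_0-1})$, on expanding the square and using \eqref{eq:mult}. This proves the claim.

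Summing over the remaining variables, the tuples in question contribute at most $\big(O(\delta)+O_\delta(Y^{-1})+o(1)\big)XL^{d-1}$. Letting $X\to\infty$, then $Y\to\infty$, and then $\delta\to0$ completes the proof.
\end{proof}

\end{document}
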